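\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}
\title[Quasiconformal embeddings with small dilatation]{Quasiconformal embeddings of metric spaces with small dilatation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romney proved that a metric surface which is quasiconformally equivalent to a simply connected planar domain can be mapped onto it with modulus distortion between $2/\pi$ and $4/\pi$. We extend this theorem to all dimensions and to all locally compact spaces of locally finite Hausdorff $n$-measure. If such a space has some quasiconformal embedding into $\R^m$, where $m>n$ or $m=n=2$, then it has one satisfying
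$2^n(n!\,\omega_n)^{-1}\Mod\Gamma\le\Mod f\Gamma\le 2^n\omega_n^{-1}\Mod\Gamma$
for all curve families $\Gamma$. Both constants are sharp, and in the remaining case $m=n\ge3$ there is no universal bound. We also show that every separable, locally compact, $n$-rectifiable space of locally finite measure has such an embedding into $\R^{2n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

The quasiconformal uniformization problem asks which metric spaces can be mapped onto a Euclidean model with bounded distortion. For surfaces, the basic results are those of Bonk and Kleiner \cite{BK} and Rajala \cite{Raj}. This paper concerns the accompanying quantitative question: once one such map exists, how small can its distortion be made?

We first fix the terminology. Let $n\ge2$, and let $\omega_n$ be the volume of the Euclidean unit ball in $\R^n$. Metric spaces carry the Hausdorff measure $\Hm^n$, normalized to agree with Lebesgue measure on $\R^n$. The {\it modulus} of a family $\Gamma$ of curves in $X$ is
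$$\Mod\Gamma=\inf_\rho\int_X\rho^n\,d\Hm^n,$$
where $\rho\colon X\to[0,\infty]$ runs over the Borel functions with $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable $\gamma\in\Gamma$. Let $f$ be a homeomorphism between spaces of locally finite Hausdorff $n$-measure. Its {\it outer} and {\it inner dilatations} are the least $K_O,K_I$ such that
$$K_O^{-1}\Mod\Gamma\le\Mod f\Gamma\le K_I\Mod\Gamma$$
for all $\Gamma$, and $f$ is {\it $K$-quasiconformal} if both are at most $K<\infty$. A {\it quasiconformal embedding} $X\to\R^m$ is a quasiconformal homeomorphism onto a subset of $\R^m$. The subset carries the Euclidean distance and the measure $\Hm^n$, which is required to be locally finite on it.

The following theorem \cite{Rom}, in which $n=2$, settled a conjecture from \cite{Raj}.

\begin{thm}[Romney]\label{thm:romney}
Suppose that a metric space $X$ of locally finite Hausdorff $2$-measure is quasiconformally equivalent to a simply connected domain $\Omega\subset\R^2$. Then some quasiconformal homeomorphism $X\to\Omega$ has $K_O\le\pi/2$ and $K_I\le4/\pi$.
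\end{thm}

These constants are sharp. Ikonen \cite{Iko} extended the theorem to surfaces of any topological type, with a Riemannian surface as target. Meier and Wenger \cite{MW} and Ntalampekos and Romney \cite{NR1,NR2} dropped the assumption that a quasiconformal map exists, and obtained monotone parametrizations satisfying one of the two inequalities. All these results concern surfaces. The proof of Theorem \ref{thm:romney} depends on the measurable Riemann mapping theorem, and it is suggested in \cite{Rom} that results of this kind are confined to dimension two.

We show that the only obstruction in higher dimensions is the lack of a codimension, and that the space need not be a manifold.

\begin{thm}\label{thm:main}
Let $m>n\ge2$ or $m=n=2$, and let $X$ be a locally compact metric space of locally finite Hausdorff $n$-measure. If $X$ has a quasiconformal embedding into $\R^m$, then it has a quasiconformal embedding $f\colon X\to\R^m$ such that
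\begin{equation}\label{eq:main}
\frac{2^n}{n!\,\omega_n}\Mod\Gamma\le\Mod f\Gamma\le\frac{2^n}{\omega_n}\Mod\Gamma
\end{equation}
for every curve family $\Gamma$ in $X$. For each such pair $(n,m)$, neither constant can be improved. For $m=n\ge3$, the statement is false for any choice of constants depending only on $n$.
\end{thm}

For $n=2$ the constants are $2/\pi$ and $4/\pi$. Thus the case $m=n=2$, followed by the Riemann mapping theorem, contains Theorem \ref{thm:romney}. For $n\ge3$, a space which is quasiconformally equivalent to a domain in $\R^n$ is equivalent, with the bounds \eqref{eq:main}, to a hypersurface in $\R^{n+1}$. The theorem also covers spaces such as the product of an interval and a purely unrectifiable Cantor set, whose curves lie in a set without tangent planes.

For rectifiable spaces, the existence of an initial embedding need not be assumed. Here {\it $n$-rectifiable} means covered, up to an $\Hm^n$-null set, by countably many Lipschitz images of subsets of $\R^n$.

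\begin{thm}\label{thm:rect}
Every separable, locally compact, $n$-rectifiable metric space of locally finite Hausdorff $n$-measure has a quasiconformal embedding into $\R^{2n+1}$ satisfying \eqref{eq:main}.
\end{thm}

The dimension $2n+1$ is optimal, since the van Kampen--Flores complex has no topological embedding into $\R^{2n}$. The closest earlier results appear to be the Lipschitz embedding theorems of Le Donne \cite{LD} and the work of Bate and Tak\'a\v{c} \cite{BT} on Lipschitz images of rectifiable spaces. These do not control modulus.

Section \ref{sec:convex} contains the required fact about convex bodies. In Section \ref{sec:beltrami} we prove a substitute for the measurable Riemann mapping theorem. Theorems \ref{thm:main} and \ref{thm:rect} are proved in Sections \ref{sec:proof} and \ref{sec:rect}.

\section{A volume inequality for symmetric convex bodies}\label{sec:convex}

Write $|A|$ for volume, and put
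$$\alpha=\frac{2^n}{\omega_n},\qquad\beta=\frac{n!\,\omega_n}{2^n}.$$
Since $k(n+1-k)\ge n$ for $1\le k\le n$, we have $\alpha\beta=n!\ge n^{n/2}$.

Let $A\subset\R^n$ be a symmetric convex body. Let $E_J$ be its inscribed ellipsoid of largest volume and $E_L$ its circumscribed ellipsoid of least volume. John's theorem gives $A\subset\sqrt n\,E_J$ and $E_L\subset\sqrt n\,A$. Ball \cite{Ball} proved that $|A|\le\alpha|E_J|$, and Barthe \cite{Bar} proved that $|E_L|\le\beta|A|$. We need both bounds for a single homothety class of ellipsoids. In the plane this is the main lemma of \cite{Rom}, proved there with the Banach--Mazur ellipse. We use instead the known device of geometric means of ellipsoids; see for example \cite{GK}.

\begin{lemm}\label{lemm:convex}
Let $\|\cdot\|$ be a norm on $\R^n$ with unit ball $A$. There is a Euclidean norm $|\cdot|_E$, whose unit ball $E$ has the same volume as $A$, such that
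\begin{equation}\label{eq:norms}
\alpha^{-1/n}\|v\|\le|v|_E\le\beta^{1/n}\|v\|\qquad\text{for all }v.
\end{equation}
It can be chosen as a Borel function of $\|\cdot\|$.
\end{lemm}

\begin{proof}
Take coordinates in which $E_J$ is the unit ball and $E_L=\{\sum x_i^2/l_i^2\le1\}$. For $0\le t\le1$, let $E_t$ be the ellipsoid with semiaxes $(l_i/\sqrt n)^t$. These are at most $1-t+tl_i/\sqrt n$, so
$$E_t\subset(1-t)E_J+tn^{-1/2}E_L\subset A.$$
For $x\in A$, H\"older's inequality gives
$$\sum x_i^2(n/l_i^2)^t\le\Big(\sum x_i^2\Big)^{1-t}\Big(n\sum x_i^2/l_i^2\Big)^t\le n.$$
Hence $A\subset\sqrt n\,E_t$.

Set $a(t)=|A|/|E_t|$ and $b(t)=|\sqrt n\,E_t|/|A|$. Then $a(t)b(t)=n^{n/2}$, $a(0)\le\alpha$ and $b(1)\le\beta$. Let $t$ be least with $b(t)\le\beta$. If $t>0$, then $b(t)=\beta$ and $a(t)=n^{n/2}/\beta\le\alpha$. So $a(t)\le\alpha$ in either case. The ellipsoid $E=a(t)^{1/n}E_t$ satisfies $|E|=|A|$ and $\alpha^{-1/n}E\subset A\subset\beta^{1/n}E$. It is a Borel function of $A$, because $E_J$ and $E_L$ depend continuously on $A$.
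\end{proof}

\section{The Beltrami system on sets of finite Hausdorff measure}\label{sec:beltrami}

We identify quadratic forms on $\R^m$ with symmetric matrices and write $|v|_Q=(Qv\cdot v)^{1/2}$. For a differentiable map $\Psi$, let $Q_\Psi=D\Psi^TD\Psi$. Our aim is to solve $Q_\Phi=\lambda^2G$, for a given measurable $G$, almost everywhere on a set of dimension $n<m$.

To a Radon measure $\sigma$ on an open subset of $\R^m$, Alberti and Marchese \cite{AM} associate a Borel field of subspaces $V(y)\subset\R^m$, the {\it decomposability bundle}. We use the following facts.
\begin{itemize}
\item[(V1)] Every Lipschitz function is differentiable along $V(y)$ at $\sigma$-a.e.\ $y$ \cite[Thm.~1.1]{AM}.
\item[(V2)] The bundle is unchanged almost everywhere when $\sigma$ is restricted to a Borel set. For $\Hm^n$ on an $n$-rectifiable set, it is the approximate tangent plane \cite[Prop.~2.9]{AM}.
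\item[(V3)] Let $\nu$ be a unit vector and $0<\delta<1/4$. Let $B$ be a Borel set of finite measure such that $|\nu\cdot v|\le\delta|v|$ for $y\in B$ and $v\in V(y)$. Then $B$ is exhausted in measure by compact sets $Z$ for which there are smooth functions $w$, with $\sup|w|$ arbitrarily small, such that $|\nabla w|\le2$ on $\R^m$ and $|\nabla w-\nu|\le3\delta$ on $Z$ \cite[Lem.~4.12, 7.5]{AM}.
\item[(V4)] If every Lipschitz function is differentiable $\sigma$-a.e., then $\sigma$ is absolutely continuous. This is due to De Philippis and Rindler \cite[Thm.~1.14]{DR}.
\end{itemize}
In particular, if $\sigma$ is singular with respect to Lebesgue measure, then $V\ne\R^m$ almost everywhere.

The next two lemmas combine the corrugations of Nash and Kuiper \cite{Nash,Kui} with the functions in (V3). The iteration is modeled on Alberti's Lusin theorem for gradients \cite{Alb}; see also \cite{DM}, where (V3) is used for a related purpose.

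\begin{lemm}\label{lemm:step}
There are $s_*,C>0$, depending only on $m\ge2$, with the following property. Let $\sigma$ be a finite singular measure on an open set $U\subset\R^m$. Let $S$ be a Borel field of forms with $0\le S\le s^2I$, where $0<s\le s_*$. For each $\epsilon>0$ there is a smooth diffeomorphism $\Psi$ of $\R^m$, equal to the identity outside a compact subset of $U$, such that $|D\Psi-I|\le Cs\le1/2$ everywhere and $|Q_\Psi-I-S|<\epsilon$ outside a set of measure less than $\epsilon$.
\end{lemm}

\begin{proof}
Suppose first that $S=\xi\otimes\xi$. Choose a Borel unit vector field $\nu$ orthogonal to $V$, and fix a small $\delta>0$. After discarding a set of small measure, we are left with finitely many disjoint compact sets on which $\xi$ and $\nu$ are within $\delta$ of constants and to which (V3) applies. We treat them in disjoint neighborhoods. Let $Z$ be one of them. Choose orthonormal coordinates in which the constant values are $\nu=e_m$ and $\xi=ae_1+a'e_m$.

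Let $B$ be the upper triangular matrix with positive diagonal such that $B^TB=I+\xi\otimes\xi$. It fixes $e_2,\dots,e_{m-1}$, and $Be_1=\sqrt{1+a^2}\,e_1$. As $a$ is small, there is $\kappa\in[0,2|a|]$ such that $\cos(\kappa\sin t)$ has mean $(1+a^2)^{-1/2}$ over a period. Let $W(t)$ be $B$ followed by the rotation of the $(e_1,e_m)$-plane through the angle $\kappa\sin t$. Then
$$W^TW=I+\xi\otimes\xi,\qquad W(t)=I+c(t)\otimes e_1+b(t)\otimes e_m,$$
where $b,c$ are smooth and periodic, $|b|+|c|\le Cs$, and $c$ has mean zero.

Let $\widehat c$ be a periodic primitive of $c$, and let $\chi$ be a cutoff function equal to $1$ near $Z$. For large $N$, take $w$ from (V3) with $|w|\le N^{-2}$, and put
$$\Psi(x)=x+\chi(x)\big(N^{-1}\widehat c(Nx_1)+w(x)b(Nx_1)\big).$$
Then
$$D\Psi=I+\chi\,\big(c(Nx_1)\otimes e_1+b(Nx_1)\otimes\nabla w\big)+O(N^{-1}).$$
Thus $|D\Psi-I|\le Cs$, and $\Psi$ is a diffeomorphism if $s$ is small. On $Z$ we have $D\Psi=W(Nx_1)+O(\delta)+O(N^{-1})$, as required.

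In general, write $S=\sum_{i=1}^m\xi_i\otimes\xi_i$ with $\xi_i=S^{1/2}e_i$, and add the terms one at a time. To add $\xi_i\otimes\xi_i$ to $Q_\Psi$, postcompose $\Psi$ with the map just constructed for the singular measure $\Psi_*\sigma$ and the field $(D\Psi^{-T}\xi_i)\circ\Psi^{-1}$.
\end{proof}

We call $(D\Psi^{-T}S\,D\Psi^{-1})\circ\Psi^{-1}$ the {\it transport} of $S$ by $\Psi$.

\begin{lemm}\label{lemm:lusin}
Let $\sigma$ and $U$ be as above, and let $P$ be a Borel field of forms with $(1+\tau)I\le P\le MI$, where $0<\tau\le1$. For each $\epsilon>0$ there is an $L$-bi-Lipschitz $C^1$ diffeomorphism $\Psi$ of $\R^m$, equal to the identity outside $U$, such that $Q_\Psi=P$ outside a set of measure at most $\epsilon$. The constant $L$ depends only on $m$ and $M$.
\end{lemm}

\begin{proof}
Fix $0<\theta\le1/2$ with $4M\theta\le s_*^2$. Put $t_j=\theta(1-\theta)^j$ and $P_j=P-(1-\theta)^j(P-I)$, so that $\tau t_jI\le P_{j+1}-P_j\le Mt_jI$. Starting from the identity, we construct $\Psi_j$ such that
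$$|Q_{\Psi_j}-P_j|\le\tau t_j$$
outside a set $B_j$, where $B_j\subset B_{j+1}$ and $\sigma(B_j)\le(1-2^{-j})\epsilon$.

Given $\Psi_j$, let $S=P_{j+1}-Q_{\Psi_j}$ outside $B_j$ and $S=0$ on $B_j$. Outside $B_j$ we have $0\le S\le2Mt_jI$ and $Q_{\Psi_j}\ge I/2$. So the transport of $S$ lies between $0$ and $s_j^2I$, where $s_j^2=4Mt_j$. Apply Lemma \ref{lemm:step} to this transport and to $(\Psi_j)_*\sigma$, with a sufficiently small error, and postcompose to obtain $\Psi_{j+1}$.

The sum $\sum s_j$ is bounded in terms of $m$ and $M$. Hence the $\Psi_j$ are uniformly bi-Lipschitz and their derivatives converge uniformly. We may assume that $U$ is bounded, so the $\Psi_j$ converge in $C^1$. The limit satisfies $Q_\Psi=P$ outside $\bigcup B_j$.
\end{proof}

From now on $Y\subset\R^m$ is locally compact, $n\le m$, and $\sigma=\Hm^n|_Y$ is locally finite on $Y$. Fix an open set $O$ in which $Y$ is closed.

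Each positive definite form $Q$ defines a distance on $\R^m$. Let $J(y,Q)$ be the density, with respect to $\sigma$, of the corresponding Hausdorff $n$-measure on $Y$. We define it first for rational $Q$. Outside one null set,
\begin{equation}\label{eq:Jmono}
Q\le t^2Q'\quad\text{implies}\quad J(y,Q)\le t^nJ(y,Q').
\end{equation}
So $J$ extends to a function which is Borel in $y$, continuous in $Q$, and satisfies \eqref{eq:Jmono}. On a rectifiable subset of $Y$ we have $J(y,Q)=\det(Q|_{V(y)})^{1/2}$ almost everywhere. In general, if $s_1^2\ge\dots\ge s_m^2$ are the eigenvalues of $Q$, then
\begin{equation}\label{eq:Jbounds}
C^{-1}s_{m-n+1}\cdots s_m\le J(y,Q)\le Cs_1\cdots s_n,\qquad C=C(m).
\end{equation}
Indeed, an ellipsoid with semiaxes $s_ir$ can be covered by $Cs_1\cdots s_n/s_n^n$ balls of radius $s_nr$. This gives the upper bound, and the same argument for the inverse linear map gives the lower bound. By freezing the derivative on small sets, we also get
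\begin{equation}\label{eq:area}
\Hm^n(\Psi(B))=\int_BJ(y,Q_\Psi(y))\,d\sigma(y)
\end{equation}
for $C^1$ diffeomorphisms $\Psi$ of $O$ and Borel sets $B\subset Y$.

Given a Borel field $N$ of norms on $\R^m$ and a measure $\mu$ on $Y$, let $\Mod_{N,\mu}\Gamma$ be the infimum of $\int\rho^n\,d\mu$ over Borel $\rho\ge0$ such that $\int\rho(\gamma)N_\gamma(\gamma')\,dt\ge1$ for all locally rectifiable $\gamma\in\Gamma$, parametrized by arc length. For a field $G$ of positive definite forms, $\Mod_G$ denotes the case $N=|\cdot|_G$, $\mu=J(\cdot,G)\sigma$. It is unchanged if $G$ is multiplied by a positive function.

As usual, {\it almost every curve} means every curve outside a family of modulus zero. The following standard facts hold for all these moduli; see \cite[Ch.~5]{HKST}. Almost every curve has zero length in a given null set. A function in $L^n_{\rm loc}$ is locally integrable on almost every curve. A sequence converging in $L^n$ has a subsequence converging in $L^1$ on almost every curve (Fuglede's lemma).

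\begin{lemm}\label{lemm:transfer}
Let $F$ be a homeomorphism of $Y$ onto a metric space $Y'$. Let $Y_*\subset Y$ be a Borel set of full $\mu$-measure and $\lambda\colon Y_*\to(0,\infty)$ a Borel function. Assume the following.
\begin{itemize}
\item[(i)] $\Hm^n(F(B))=\int_B\lambda^n\,d\mu$ for all Borel sets $B\subset Y$.
\item[(ii)] If $\gamma$ and $F\circ\gamma$ are absolutely continuous, then $F\circ\gamma$ has speed $\lambda N(\gamma')$ almost everywhere on $\gamma^{-1}(Y_*)$.
\item[(iii)] $F$ is absolutely continuous on $\Mod_{N,\mu}$-almost every curve, and $F^{-1}$ is absolutely continuous on almost every curve in $Y'$.
\end{itemize}
Then $\Mod F\Gamma=\Mod_{N,\mu}\Gamma$ for all $\Gamma$.
\end{lemm}

\begin{proof}
A constant curve in $\Gamma$ makes both sides infinite, so suppose there is none. Call $\gamma$ good if it has a parametrization in which $\gamma$ and $F\circ\gamma$ are locally absolutely continuous and $\gamma(t)\in Y_*$ for a.e.\ $t$. Using arc length in $Y$, we see from (iii) that $\Mod_{N,\mu}$-almost every curve is good. Using arc length in $Y'$, we see from (i) and (iii) that almost every curve in $Y'$ is the image of a good curve. So we may assume that $\Gamma$ consists of good curves. The substitution $\rho=\lambda\cdot(\rho'\circ F)$ on $Y_*$ then preserves admissibility by (ii), and preserves the $L^n$ norm by (i).
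\end{proof}

\begin{prop}\label{prop:beltrami}
Suppose that $n<m$. Let $G\ge I$ be a Borel field of forms on $Y$ such that $\mu=J(\cdot,G)\sigma$ is locally finite. Then there is a topological embedding $\Phi\colon Y\to\R^m$, whose image has locally finite Hausdorff $n$-measure, such that $\Mod\Phi\Gamma=\Mod_G\Gamma$ for every curve family $\Gamma$ in $Y$.
\end{prop}

\begin{proof}
The measure $\mu$ is singular because $n<m$. Let $|Q|_G$ be the least $t$ with $Q\le tG$. We construct $C^1$ diffeomorphisms $\Phi_k$ of $O$, increasing closed subsets $Z_k$ of $Y$, and increasing constants $L_k$ which bound $|D\Phi_k|$ and $|D\Phi_k^{-1}|$. Write $Q_k=Q_{\Phi_k}$. Begin with $\Phi_0=\mathrm{id}$, $Z_0=\emptyset$ and $L_0=1$. For $k\ge1$, set
$$Q_k^*=(1+2^{-k})\begin{cases}|Q_{k-1}|_G\,G&\text{where }G\le kI,\\ Q_{k-1}&\text{elsewhere.}\end{cases}$$
The transport of $Q_k^*$ by $\Phi_{k-1}$ lies between $(1+2^{-k})I$ and $2kL_{k-1}^4I$.

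Choose a family of small disjoint open cubes, locally finite in $O$, whose closures lie in $O\setminus\Phi_{k-1}(Z_{k-1})$ and which cover this set up to a set of small $(\Phi_{k-1})_*\mu$-measure. Apply Lemma \ref{lemm:lusin} in each cube, and postcompose $\Phi_{k-1}$ with the resulting map. This gives $\Phi_k$. It agrees with $\Phi_{k-1}$ near $Z_{k-1}$, and $Q_k=Q_k^*$ on $Y\setminus Z_{k-1}$ outside a set of arbitrarily small measure. The constant $L_k$ does not depend on how small this measure is. Enlarge $Z_{k-1}$ to $Z_k$ by adding a closed subset of $\{Q_k=Q_k^*,\ G\le kI\}$. We can arrange that
$$E_k=\{y\in Y\setminus Z_k: Q_k(y)\ne Q_k^*(y)\text{ or }G(y)\le kI\}$$
satisfies $\mu(E_k)\le2^{-k}L_k^{-2n}$.

Almost every point lies in only finitely many $E_k$, and therefore belongs to $Y_*=\bigcup Z_k$. On $Y_*$ the sequences $\Phi_k$ and $Q_k$ are eventually constant, and the final value of $Q_k$ has the form $\lambda^2G$ with $\lambda>0$. Let $\Lambda(y)$ be the supremum of $1$ and of those $L_k$ for which $y\in E_k$. Then $\Lambda\in L^{2n}_{\rm loc}(\mu)$. Outside $E_k$ we have $Q_k\ge Q_{k-1}$ and $|Q_k|_G\le(1+2^{-k})|Q_{k-1}|_G$. Consequently
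\begin{equation}\label{eq:dom}
\Lambda^{-2}I\le Q_k\le3\Lambda^2G\qquad\text{on $Y$, for all }k.
\end{equation}

Let $Y_j$ be compact sets whose relative interiors increase to $Y$. Each step moves points only within their cubes. So by taking the later cubes small enough, we can make $\Phi_k$ converge uniformly to a map $\Phi$, with $|\Phi-\Phi_k|$ less than any positive continuous function chosen after step $k$. In this way we ensure that, for all $y\in Y$ and $j\le k$, we have $\Phi(y)\in O$ and
\begin{gather}
|\Phi_k^{-1}(\Phi(y))-y|\le2^{-k},\qquad|(D\Phi_k^{-1})(\Phi(y))|\le2|D\Phi_k(y)^{-1}|,\label{eq:inverse}\\
\Hm^n_{1/k}(\Phi(Y_j))\le\Hm^n(\Phi_k(Y_j))+1/k.\label{eq:content}
\end{gather}
For \eqref{eq:content}, keep $\Phi(Y_j)$ inside a nearly optimal finite open cover of $\Phi_k(Y_j)$. By \eqref{eq:inverse}, $\Phi$ is injective on $Y$ and its inverse is the uniform limit of the maps $\Phi_k^{-1}$. So $\Phi$ is an embedding.

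We verify the hypotheses of Lemma \ref{lemm:transfer}. By \eqref{eq:area}, \eqref{eq:dom}, \eqref{eq:content} and dominated convergence,
$$\Hm^n(\Phi(Y_j))\le\int_{Y_j}\lambda^n\,d\mu=\Hm^n(\Phi(Y_j\cap Y_*))<\infty.$$
Thus $\Phi(Y\setminus Y_*)$ is null. Since $\Phi=\Phi_k$ on $Z_k$, (i) and (ii) follow. Finally, length is lower semicontinuous. So \eqref{eq:dom} and \eqref{eq:inverse} give
$$\length(\Phi\circ\gamma)\le\sqrt3\int\Lambda(\gamma)|\gamma'|_G\,dt,\qquad\length(\Phi^{-1}\circ\widetilde\gamma)\le2\int_{\widetilde\gamma}\Lambda\circ\Phi^{-1}\,ds$$
for all rectifiable curves $\gamma$ in $Y$ and $\widetilde\gamma$ in $\Phi(Y)$. We have $\Lambda\in L^n_{\rm loc}(\mu)$. Also $\Lambda\circ\Phi^{-1}\in L^n_{\rm loc}(\Phi(Y))$, because $\Lambda\lambda\le\sqrt3\Lambda^2$. This proves (iii).
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We use two further results. Williams \cite[Thm.~1.1]{Wil} proved the following for a homeomorphism $f$ between separable metric spaces with locally finite measures. If $\Mod\Gamma\le K\Mod f\Gamma$ for all $\Gamma$, then $(KJ_f)^{1/n}$ is a weak upper gradient of $f$, where $J_f$ is the density of the absolutely continuous part of the pullback measure. Kirchheim \cite{Kir} proved that a Lipschitz map from a subset of $\R^n$ to a metric space has a metric differential, which is a seminorm, almost everywhere. He also proved the area formula, in which the Jacobian is $\omega_n$ divided by the volume of the unit ball of that seminorm.

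Let $(X,d)$ be as in Theorem \ref{thm:main}. Use a $K$-quasiconformal embedding to identify $X$ with a set $Y\subset\R^m$, and let $\sigma$, $O$ and $V$ be as in Section \ref{sec:beltrami}. The metric $d$ and the Euclidean metric have the same curve families of modulus zero. Constants $C$ now depend only on $n$, $m$ and $K$.

By the Lebesgue decomposition, there is a Borel set $Y_*$ on which $\Hm^n_d=\lambda^n\sigma$ with $0<\lambda<\infty$, and whose complement is the union of a $\sigma$-null set and an $\Hm^n_d$-null set. Put $\lambda=0$ outside $Y_*$. Apply Williams's theorem in both directions. On almost every curve, the two length measures are then mutually absolutely continuous and concentrated on $Y_*$, and the speed $|\gamma'|_d$ in the metric $d$ satisfies
\begin{equation}\label{eq:speeds}
K^{-1/n}\lambda|\gamma'|\le|\gamma'|_d\le K^{1/n}\lambda|\gamma'|.
\end{equation}
The next three lemmas show that this speed is given by a field of norms, and that the norms determine $\Hm^n_d$ wherever the curves span $n$ directions.

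Let $\mathcal B$ be the space of vector fields $b\in L^{n/(n-1)}(\sigma;\R^m)$ such that $\dv(b\sigma)=\eta_b\sigma$ in $O$ for some $\eta_b\in L^{n/(n-1)}(\sigma)$. Fix a dense sequence $(b_j)$ in $\mathcal B$, and let $T(y)$ be the span of the vectors $b_j(y)$. This is the tangent space of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. We write $\lip u(y)$ for the limit, as $r\to0$, of the Lipschitz constant of $u$ on $B(y,r)$.

\begin{lemm}\label{lemm:gradient}
Let $u\colon Y\to\R$ be $1$-Lipschitz for $d$. There is a Borel field $\xi_u$ with $|\xi_u|\le C\lambda$ such that $(u\circ\gamma)'=\xi_u\cdot\gamma'$ on almost every curve and
$$\dv(ub\sigma)=(u\eta_b+\xi_u\cdot b)\sigma\qquad\text{for all }b\in\mathcal B.$$
\end{lemm}

\begin{proof}
The assertion is local. Let $Z$ be the support of the restriction of $\sigma$ to a closed ball in $O$. On the compact set $Z$, with the Euclidean metric, $u$ has minimal weak upper gradient $g_u\le K^{1/n}\lambda$. Lipschitz functions are dense in energy \cite{AGS,EB}: there are Lipschitz functions $v_k$ on $Z$ with $v_k\to u$ and $\lip v_k\to g_u$ in $L^n(\sigma|_Z)$.

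Interpolate the values of $v_k$ with smooth partitions of unity at scales tending to zero. The resulting functions converge uniformly to $v_k$ on $Z$. Their gradients are bounded there, and the upper limit of their norms is at most $C\lip v_k$. A diagonal argument, weak compactness and Mazur's lemma now give smooth $u_k$ with $u_k\to u$ and $\nabla u_k\to\xi_u$ in $L^n(\sigma|_Z)$, where $|\xi_u|\le Cg_u$. Both identities hold for $u_k$. The first passes to the limit by Fuglede's lemma, and the second by H\"older's inequality.
\end{proof}

\begin{lemm}\label{lemm:tangent}
Almost every curve satisfies $\gamma'\in T(\gamma)$ almost everywhere. Up to $\sigma$-null sets, $\dim T\le n$, and the set $\{\dim T=n\}$ is $n$-rectifiable with approximate tangent plane $T$.
\end{lemm}

\begin{proof}
Let $\xi\in L^n(\sigma;\R^m)$ be orthogonal to $T$. The annihilator of the subspace $\{(\psi,\nabla\psi):\psi\in C_c^\infty(O)\}$ of $L^n(\sigma;\R^{1+m})$ consists of the pairs $(\eta_b,b)$ with $b\in\mathcal B$. So $(0,\xi)$ lies in the closure of this subspace. By Fuglede's lemma, $\xi\cdot\gamma'=0$ on almost every curve. Countably many such $\xi$ span $T^\perp$, which proves the first statement.

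Next we show that $T\subset V$. Let $b\in\mathcal B$, and let $\nu,\delta,Z$ and $w$ be as in (V3). For $\chi\in C_c^\infty(O)$,
$$\int\chi\nabla w\cdot b\,d\sigma=-\int w(\chi\eta_b+\nabla\chi\cdot b)\,d\sigma\to0\qquad\text{as }\sup|w|\to0.$$
Since $|\nabla w|\le2$, the left side also tends to zero when $\chi$ is the indicator of a Borel subset of $Z$. Hence $|\nu\cdot b|\le3\delta|b|$ almost everywhere on $Z$. Using countably many $\nu$ and $\delta$, we get $b\in V$ almost everywhere.

By (V2), it remains to show that $\dim V<n$ almost everywhere on the purely unrectifiable part of $Y$. Suppose that $\dim V\ge n$ on a compact purely unrectifiable set $Z$ of positive measure. By the Besicovitch--Federer projection theorem \cite[3.3.13]{Fed} and Fubini's theorem, some orthogonal projection $\pi$ onto an $n$-plane maps $Z$ to a null set and is surjective on $V(y)$ for a.e.\ $y\in Z$. Applying (V1) to $u\circ\pi$, we see that every Lipschitz function $u$ on the plane is differentiable almost everywhere for the singular measure $\pi_*(\sigma|_Z)$. This contradicts (V4).
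\end{proof}

Put $R=\{y\in Y_*:\dim T(y)=n\}$. Since $Y$ need not support a Poincar\'e inequality, it is not immediate that $d$ has a metric differential on $R$. We obtain one from the argument of Allard's strong constancy lemma \cite{All}. Related estimates are used in \cite{DR} and by Bate and Weigt \cite{BW}.

\begin{lemm}\label{lemm:pieces}
Almost all of $R$ is covered by countably many Borel sets on each of which $d(y,z)\le C\lambda(y)|y-z|$.
\end{lemm}

\begin{proof}
Almost every $y\in R$ is a Lebesgue point of $\lambda$ in $L^n(\sigma)$, and of all $b_j$ and $\eta_{b_j}$ in $L^{n/(n-1)}(\sigma)$. By Lemma \ref{lemm:tangent}, almost every $y\in R$ also lies on a $C^1$ graph $\Sigma$, tangent to $T(y)$, such that $\sigma-\Hm^n|_\Sigma$ has total variation $o(r^n)$ on $B(y,r)$. Fix such a point, and put $\theta=2^{-n-2}\omega_n$.

{\it Claim.} There are $C_0=C_0(n,m,K)$ and $r(y)>0$ with the following property. If $r<r(y)$, $u$ is $1$-Lipschitz for $d$, and both $\{u\le a\}$ and $\{u\ge a'\}$ have measure at least $\theta r^n$ in $B(y,r)$, then $a'-a\le C_0\lambda(y)r$.

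Suppose that this fails for a given $C_0$, along sequences $r_k\to0$, $u_k$, $a_k$, $a_k'$. Assume that $y=0$ and $T(y)=\R^n\times\{0\}$. Choose finite linear combinations $b^1,\dots,b^n$ of the $b_j$ with $b^i(0)=e_i$. Let
$$v_k=\min\{1,(u_k-a_k)^+/(a_k'-a_k)\}.$$
This function is $(C_0\lambda(0)r_k)^{-1}$-Lipschitz for $d$. Dilate by $1/r_k$, keeping the names of the functions, and let $\sigma_k$ be $\Hm^n$ on the dilated set. By Lemma \ref{lemm:gradient} and the choice of $y$, the measure $\dv(v_kb^i\sigma_k)$ has total variation at most $C/C_0+o(1)$ on $B(0,4)$. On the same ball, $(b^i-e_i)\sigma_k$ has total variation $o(1)$.

Multiply $v_kb^i\sigma_k$ by a cutoff function of the last $m-n$ coordinates which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Its derivative contributes $o(1)$ to the divergence, since $\sigma_k$ concentrates on $\R^n\times\{0\}$. Now project to $\R^n$. On $D=B^n(0,2)$, let $f_k(x)\in[0,1]$ be the value of $v_k$ at the point of the dilated graph above $x$, or $0$ if $v_k$ is undefined there. We obtain
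\begin{equation}\label{eq:allard}
\partial_if_k=\dv A_k^i+B_k^i\quad\text{in }D,\qquad|A_k^i|(D)\to0,\quad|B_k^i|(D)\le C/C_0+o(1),
\end{equation}
for certain measures $A_k^i$ and $B_k^i$. Moreover, $f_k$ takes each of the values $0$ and $1$ on a subset of $B^n(0,1)$ of measure at least $\theta-o(1)$.

The sequence $f_k$ is precompact in $L^1(B^n(0,1))$. To see this, mollify \eqref{eq:allard} at so small a scale that $f_k$ changes by $o(1)$ in $L^1$. Take $\zeta\in C_c^\infty(D)$ equal to $1$ on $B^n(0,1)$. Then $\partial_i(\zeta f_k)=\dv(\zeta A_k^i)+\widetilde B_k^i$ with $\widetilde B_k^i$ bounded in $L^1$, and
$$\zeta f_k=\sum_i\Delta^{-1}\partial_i\dv(\zeta A_k^i)+\sum_i\Delta^{-1}\partial_i\widetilde B_k^i.$$
The first sum tends to zero in measure, by the Calder\'on--Zygmund weak $L^1$ estimate. The second is precompact in $L^1_{\rm loc}$, being given by convolution with locally integrable kernels. As $0\le f_k\le1$, precompactness follows.

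A limit $f$ takes each of the values $0$ and $1$ on a set of measure at least $\theta$. By \eqref{eq:allard}, its total variation in $B^n(0,1)$ is at most $C/C_0$. For large $C_0$ this contradicts the Poincar\'e inequality, and the claim is proved.

Decrease $r(y)$ so that $\sigma(B(y,r))\ge\omega_nr^n/2$ for $r<r(y)$. By the claim, medians of $u$ on $B(y,r)$ and $B(y,r/2)$ differ by at most $C_0\lambda(y)r$. Since $u$ is continuous, a median on $B(y,r)$ is within $2C_0\lambda(y)r$ of $u(y)$. Let $z$ be another such point, with $r=|y-z|<\frac12\min\{r(y),r(z)\}$. The claim in $B(y,2r)$ compares the medians on $B(y,r)$ and $B(z,r)$. Taking $u=d(y,\cdot)$, we find
$$d(y,z)\le4C_0(\lambda(y)+\lambda(z))|y-z|.$$
Divide the points under consideration into countably many sets of small diameter, on each of which $r(\cdot)$ is bounded below and $2^l\le\lambda<2^{l+1}$ for some integer $l$. The closures of these sets, intersected with $R\cap\{2^l\le\lambda<2^{l+1}\}$, are the required Borel sets.
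\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct Borel fields of norms $\|\cdot\|$ on $T$ and of forms $G$ on $\R^m$ with the following properties. First, $|\gamma'|_d=\lambda\|\gamma'\|$ on almost every curve. Second, almost everywhere on $Y_*$,
\begin{equation}\label{eq:G}
\begin{gathered}
C^{-1}I\le G\le CI,\qquad J(y,G(y))=1,\\
\alpha^{-1/n}\|v\|\le|v|_G\le\beta^{1/n}\|v\|\quad\text{for }v\in T(y).
\end{gathered}
\end{equation}
At all other points we set $G=I$.

On $R$, Lemmas \ref{lemm:tangent} and \ref{lemm:pieces} allow us to apply Kirchheim's theorem to the identity map into $(X,d)$. Write its metric differential on $T(y)$ as $\lambda(y)\|\cdot\|_y$. It gives the speed of almost every curve at almost all times spent in $R$. The Jacobian equals $\lambda^n$, so the unit ball of $\|\cdot\|_y$ has volume $\omega_n$. Lemma \ref{lemm:pieces} gives $\|v\|\le C|v|$, and the volume condition then gives $\|v\|\ge C^{-1}|v|$. Let $G$ be the orthogonal sum of the form from Lemma \ref{lemm:convex} on $T(y)$ and the identity on $T(y)^\perp$. Then \eqref{eq:G} holds.

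On $Y_*\setminus R$, take a dense sequence $(x_i)$ in $X$, put $u_i=d(x_i,\cdot)$, and define
$$\|v\|=\max\Big\{K^{-1/n}|v|,\ \lambda^{-1}\sup_i|\xi_{u_i}\cdot v|\Big\}.$$
This norm is uniformly comparable to $|v|$. It gives the correct speed, by \eqref{eq:speeds} and the identity $|\gamma'|_d=\sup_i|(u_i\circ\gamma)'|$. Here $k=\dim T(y)<n$. Since $\sqrt k\le(\alpha\beta)^{1/n}$, a multiple of the John ellipsoid gives a form $G_T$ on $T(y)$ which satisfies the last line of \eqref{eq:G}. Consider $G_t=G_T\oplus t^2I$ on $T(y)\oplus T(y)^\perp$. By \eqref{eq:Jbounds},
$$J(y,G_t)\le Ct^{n-k}\quad(t\le1),\qquad J(y,G_t)\ge C^{-1}t^{n-k}\quad(t\ge1).$$
By continuity there is a least $t$ with $J(y,G_t)=1$, and $C^{-1}\le t\le C$. We take $G=G_t$.

The moduli $\Mod$ and $\Mod_G$ have the same null families, and almost every curve is tangent to $T$. Up to a null family, if $\rho$ is admissible for $\Gamma$ in $X$, then $\alpha^{1/n}\lambda\rho$ is admissible for $\Mod_G\Gamma$. Conversely, if $\rho$ is admissible for $\Mod_G\Gamma$, then the function equal to $\beta^{1/n}\rho/\lambda$ on $Y_*$ and to $0$ elsewhere is admissible in $X$. Therefore
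$$\beta^{-1}\Mod\Gamma\le\Mod_G\Gamma\le\alpha\Mod\Gamma,$$
where $\Mod\Gamma$ is computed in $(X,d)$.

It remains to find an embedding $\Phi$ with $\Mod\Phi\Gamma=\Mod_G\Gamma$. If $m>n$, apply Proposition \ref{prop:beltrami} to a constant multiple of $G$. If $m=n=2$, extend $G$ by $I$ to the plane. The measurable Riemann mapping theorem gives a quasiconformal homeomorphism $\Phi$ of $\R^2$ with $Q_\Phi$ a positive multiple of $G$ almost everywhere, and Lemma \ref{lemm:transfer} applies to $\Phi|_Y$. This proves \eqref{eq:main}.

{\it Sharpness.} The examples extend \cite[Ex.~2.2]{Raj}. Let $f$ be a quasiconformal embedding into $\R^m$ of a normed space $(\R^n,\|\cdot\|)$ with unit ball $A$. By Williams's theorem $f\in W^{1,n}_{\rm loc}$. At almost every point, $A'=Df(A)$ satisfies $J_f=|A'|/\omega_n$, where $|A'|$ is $n$-dimensional volume. Apply the upper gradient inequalities for $f$ and $f^{-1}$ along almost every line, in a countable dense set of directions, and along its image. This shows that $Df$ is injective almost everywhere and that
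$$K_I^{-1}J_f\|v\|^n\le|Df\,v|^n\le K_OJ_f\|v\|^n.$$
So the inner radius $\ell$ and the outer radius $L$ of $A'$ satisfy
$$K_I\ge\frac{|A'|}{\omega_n\ell^n},\qquad K_O\ge\frac{\omega_nL^n}{|A'|}.$$
For the $\ell^\infty$ norm, $A'$ is a parallelepiped, so $|A'|\ge(2\ell)^n$ and $K_I\ge\alpha$. For the $\ell^1$ norm, $A'$ is a cross-polytope, so $|A'|\le(2L)^n/n!$ and $K_O\ge\beta$. Both volume bounds are instances of Hadamard's inequality.

{\it The case $m=n\ge3$.} Let $X$ be $\R^n$ with a smooth Riemannian metric, Euclidean outside a compact set, in which a neighborhood of an embedded torus is the product $\mathbb T^{n-1}\times[0,h]$ with cross-section of volume $1$. The identity map is a quasiconformal embedding of $X$ into $\R^n$. Let $f$ be any such embedding. By the Jordan--Brouwer theorem, the complement of $f(\mathbb T^{n-1}\times(0,h))$ consists of a continuum $E$ and an unbounded closed connected set $F$.

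If $\dist(E,F)>\diam E$, then a round sphere surrounding $E$ lies in $f(\mathbb T^{n-1}\times(0,h))$. This is impossible, since every map $\mathbb S^{n-1}\to\mathbb T^{n-1}$ is null-homotopic. So $\dist(E,F)\le\diam E$, and the curves joining $E$ to $F$ have modulus at least $c(n)>0$ by the Loewner property of $\R^n$; see \cite[Sec.~10--12]{Vai}. The curves joining the two ends of the cylinder have modulus $h^{1-n}$ in $X$. Hence $K_I\ge c(n)h^{n-1}$, and $h$ is arbitrary.
\end{proof}

\section{Embedding rectifiable spaces}\label{sec:rect}

By \cite{Kir}, an $n$-rectifiable space is, up to a null set, a countable disjoint union of compact sets with bi-Lipschitz charts into $\R^n$. The metric differentials of the inverse charts give a tangent norm at almost every point. A map $p$ into Euclidean space which is Lipschitz on a measurable set has a differential $dp$ almost everywhere on that set. We write $\|dp\|$ for its operator norm, and $Jp$ for the volume of the image of the tangent unit ball divided by $\omega_n$. If $p$ is Lipschitz on the whole space, then $\|dp\|$ is a weak upper gradient of $p$, because almost every curve has zero length in the exceptional null set.

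Call a Lipschitz map $q$ {\it $\epsilon$-small} if $\sup|q|\le\epsilon$, the $L^n$ norm of $\|dq\|$ is at most $\epsilon$, and $q$ is $\epsilon$-Lipschitz on a compact set whose complement has measure at most $\epsilon$.

\begin{lemm}\label{lemm:approx}
Let $X$ be compact and $n$-rectifiable with $\Hm^n(X)<\infty$, and let $m=2n+1$. Let $p\colon X\to\R^m$ and $u\colon X\to\R$ be Lipschitz. For each $\epsilon>0$ there are a Lipschitz map $p'\colon X\to\R^m$ and a smooth function $\psi$ on $\R^m$ such that $p'-p$ is $\epsilon$-small and
$$\sup|\psi\circ p'-u|+\|d(\psi\circ p'-u)\|_{L^n}<\epsilon.$$
\end{lemm}

\begin{proof}
We first change $F=(p,u)$ by an arbitrarily small map so that its image lies in a compact semialgebraic set of dimension at most $n$.

Fix $\eta>0$. Outside a set of measure less than $\eta$, the space $X$ is a finite disjoint union of compact sets on which $F$ is a $C^1$ function of a chart. Replace these $C^1$ functions by fine piecewise affine interpolations, and extend the difference to $X$ by McShane's theorem. We get a map $F_1$ which sends these compact sets into a finite simplicial complex of dimension at most $n$, and such that $F_1-F$ has supremum and Lipschitz constant at most $\eta$. Choose compact subsets $D_j$ of the open simplices so that, with $D=\bigcup D_j$, the set $B=X\setminus F_1^{-1}(D)$ has measure less than $2\eta$. The sets $D_j$ are disjoint, and each lies in an $n$-plane.

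Recall the Federer--Fleming projection \cite{FF}. Suppose we are given a cubical grid in $\R^{m+1}$, a compact set $Z$ with $\Hm^{n+1}(Z)=0$, and a finite measure $\nu$ on $Z$. Then there is a semialgebraic Lipschitz map $\pi$, from a compact neighborhood of $Z$ to the $n$-skeleton, which preserves the cubes, fixes points of the skeleton, and satisfies $\int(\lip\pi)^n\,d\nu\le C(m)\nu(Z)$. It is obtained by projecting radially in the faces of dimensions $m+1,\dots,n+1$. The centers are chosen in the middle halves of the faces, off the current image of $Z$, by averaging. This works because $|x|^{-n}$ is locally integrable in those dimensions. If $\chi$ is a piecewise linear cutoff function and the grid is fine enough, then $\chi\pi+(1-\chi)\mathrm{id}$ satisfies an integral bound of the same form.

Choose $r>0$ such that the $4r$-neighborhoods of the $D_j$ are disjoint. First apply this construction to $F_1(X)$ and $\nu=(F_1)_*(\Hm^n|_B)$, with $\chi=0$ near $D$ and $\chi=1$ outside the $2r$-neighborhood of $D$. Then apply it near each $D_j$, with a grid whose $n$-skeleton contains $D_j$, and with $\chi$ equal to $1$ on the $3r$-neighborhood of $D_j$ and supported in the $4r$-neighborhood. In this second round, use the image of $\nu$ weighted by the $n$-th power of $\lip$ of the first map.

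Let $F_2$ be $F_1$ followed by these maps. Every point is sent to a skeleton in at least one of the two rounds, and semialgebraic maps do not raise dimension. So $F_2(X)$ lies in a compact semialgebraic set $\Sigma$ of dimension at most $n$. Also $F_2=F_1$ outside $B$, the difference $F_2-F_1$ is uniformly as small as we wish, and
$$\int_B\|dF_2\|^n\,d\Hm^n\le C(m)\operatorname{Lip}(F_1)^n\eta.$$
Hence $F_2-F$ is arbitrarily small when $\eta$ is small and the grids are fine.

Write $F_2=(p_2,u_2)$. The directions of the secants of $\Sigma$ form a semialgebraic subset of $\mathbb S^m$ of dimension at most $2n<m$, so their closure is nowhere dense. Thus there are arbitrarily short vectors $v\in\R^m$ for which $(x,t)\mapsto x-tv$ is bi-Lipschitz on $\Sigma$. Put $p'=p_2-u_2v$. Then $u_2=\psi_0\circ p'$ for a Lipschitz function $\psi_0$ on $\R^m$.

If $\psi_j$ are mollifications of $\psi_0$, then $\psi_j\circ p'\to u_2$ uniformly, with bounded Lipschitz constants. Their differentials therefore converge weakly in $L^n$. By Mazur's lemma, a convex combination of the $\psi_j$ serves as $\psi$.
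\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $m=2n+1$, and let $X_k$ be compact sets whose interiors increase to $X$. Let $(x_i)$ be dense in $X$, and let $(u_k)$ list each function $d(x_i,\cdot)$ infinitely often. Start with a proper locally Lipschitz map $p_0\colon X\to\R^m$. Given $p_{k-1}$, apply Lemma \ref{lemm:approx} on $X_k$ to $p_{k-1}$ and $u_k$, with an error $\epsilon_k\le2^{-k}$. This gives $p_k$ on $X_k$ and a smooth function $\psi_k$. Extend $p_k-p_{k-1}$ to a Lipschitz map on $X$ bounded by $\sqrt m\,\epsilon_k$.

The maps $p_k$ converge uniformly to a proper map $p$. By the definition of smallness, $p$ is Lipschitz on each of countably many compact sets covering almost all of $X$, and $dp_k\to dp$ in $L^n_{\rm loc}$. By Fuglede's lemma, $p$ is absolutely continuous on almost every curve. If the $\epsilon_k$ decrease fast enough, then also
\begin{gather}
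\sup_{X_k}|\psi_k\circ p-u_k|+\|d(\psi_k\circ p-u_k)\|_{L^n(X_k)}\to0,\label{eq:generate}\\
\Hm^n_{1/k}(p(X_j))\le\Hm^n(p_k(X_j))+1/k\qquad(j\le k).\label{eq:content2}
\end{gather}

The distance functions separate points, so \eqref{eq:generate} shows that $p$ is injective. Thus $p$ is a homeomorphism onto a closed set $Y$. Since $\sup_k|du_k(v)|$ is the tangent norm of $v$ almost everywhere, \eqref{eq:generate} also shows that $dp$ is injective almost everywhere. By \eqref{eq:content2} and the area formula for $p_k$,
$$\Hm^n(p(X_j))\le\int_{X_j}Jp\,d\Hm^n<\infty.$$
The images of the sets on which $p$ is Lipschitz already account for the whole right side. Hence $\Hm^n(p(B))=\int_BJp\,d\Hm^n$ for all Borel sets $B$. In particular, $Y$ is $n$-rectifiable, $\sigma=\Hm^n|_Y$ is locally finite, and the tangent plane $V$ is the image of $dp$.

Transfer the tangent norm of $X$ to a norm $\|\cdot\|$ on $V$ by $dp$. Let $G_0$ be the form on $V$ given by Lemma \ref{lemm:convex}, and let $\kappa$ be the least number such that $|v|\le\kappa|v|_{G_0}$ on $V$. Then $0<\kappa\le\alpha^{1/n}\|dp\|$. On $V\oplus V^\perp$, define
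$$G=\kappa^2G_0\oplus I,\qquad N(v+v')=(\kappa^2\|v\|^2+|v'|^2)^{1/2}.$$
On the remaining null set, use the Euclidean form and norm. Then $G\ge I$. Since the unit balls of $G_0$ and $\|\cdot\|$ have equal volume,
$$\mu:=J(\cdot,G)\sigma=\kappa^np_*\Hm^n,$$
and this measure is locally finite.

We apply Lemma \ref{lemm:transfer} to $p^{-1}$ with $\lambda=1/\kappa$. Condition (i) is the last formula, and (ii) is the chain rule in the charts. For (iii), it remains to consider $\Mod_{N,\mu}$-almost every compact curve $\gamma$ in $Y$. Such a curve is tangent to $V$, and $\|\gamma'\|=\kappa^{-1}N(\gamma')$ is integrable along it. By \eqref{eq:generate}, the functions $\kappa^{-1}\|d(\psi_k\circ p-u_k)\|$ tend to zero in $L^n_{\rm loc}(\mu)$. So Fuglede's lemma and the bound $\|du_k\|\le1$ give
$$|d(x_i,p^{-1}\gamma(t))-d(x_i,p^{-1}\gamma(s))|\le\int_s^t\|\gamma'\|\qquad\text{for all $i$ and all }s<t.$$
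Taking the supremum over $i$ shows that $p^{-1}\circ\gamma$ is absolutely continuous.

Thus $\Mod\Gamma=\Mod_{N,\mu}p\Gamma$ for every curve family $\Gamma$ in $X$. By \eqref{eq:norms},
$$\beta^{-1}\Mod\Gamma\le\Mod_Gp\Gamma\le\alpha\Mod\Gamma.$$
With $\Phi$ from Proposition \ref{prop:beltrami}, the embedding $f=\Phi\circ p$ satisfies \eqref{eq:main}.
\end{proof}

\end{document}
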